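\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}}

\title{The escape time criterion for queueing networks:\\
General routing and the optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the risk-sensitive control of a queueing network up to its escape from a bounded set. For networks with fixed routes, Atar, Dupuis and Shwartz proved that the normalized optimal cost converges, as the buffer scale $n$ grows, to the value of a differential game. We extend their theorem to randomized and controlled routing and to state dependent rates, in Lipschitz domains that need not be convex, and show that the error is $O(n^{-1/2})$. We then show that this order cannot be improved: it is attained by a network with two servers, constant rates and no routing. Without any regularity of the boundary, convergence holds for all but countably many overflow levels.
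\end{abstract}

\section{Introduction}

This paper concerns the control of rare overflow events in queueing networks. Time is accelerated and queue lengths are scaled down by a factor $n$, and $\sigma^n$ is the time at which the scaled state leaves a bounded set $G$. For a fixed $c>0$ the controller minimizes $E_xe^{-nc\sigma^n}$, and the minimum is written as $e^{-nV^n(x)}$. Atar, Dupuis and Shwartz \cite{ads} proved that $V^n$ converges to the value $V$ of a deterministic game, in which an opponent of the controller pays to perturb the arrival and service rates. Their theorem gives no error estimate. It also requires fixed routes, and they single out randomized and controlled routing as a substantially harder problem.

We allow both kinds of routing, as well as state dependent rates. Our main result is that the game has a value and that
\[
\max_x|V^n(x)-V(x)|\le Cn^{-1/2},
\]
where the order $n^{-1/2}$ is best possible. The estimate holds in particular for all the networks and domains of \cite{ads}.

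The difficulty with randomized routing is that the opponent perturbs the routing probabilities, and hence the directions of constraint at empty queues. We use one piecewise quadratic penalty function whose derivative has the correct sign in all these directions at once. With it, strategies for both players are built directly from $V^n$. The existence of the value and the error estimate then follow together.

Optimality of the rate is more delicate. In a standard network the Hamiltonian is, up to sign, a minimum of finitely many convex functions, each strictly convex in the directions in which the corresponding action generates noise. For uniformly convex Hamiltonians the vanishing viscosity error is of order $\eps\log(1/\eps)$ \cite{cd}, which suggests an error of order $n^{-1}\log n$ here. This is false. We construct a domain whose boundary lets the controller profit from the Gaussian fluctuations of the service processes, about $\sqrt n$ times before the escape.

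Explicit values for the escape time game are known for competing queues with large $c$ \cite{ads} and for tandem queues \cite{ads2}. A finite horizon problem for parallel servers is treated in \cite{ags}, and recent work on exit problems for diffusions includes \cite{cf}. Nonlinear boundary conditions for uncontrolled queues were studied by Dupuis, Ishii and Soner \cite{dis}.

Several of our tools are classical. Square root estimates by doubling of variables are due to Crandall and Lions \cite{cl}. Our strategies are a form of the extremal shift of Krasovskii and Subbotin \cite{ks}, which Averboukh \cite{av} used to compare stochastic and deterministic games. For rectangles we use Soner's inward shift \cite{so}. The example relies on an embedding theorem of Krauthgamer and Lee \cite{kl}, and its mechanism is related to the $n^{-1/2}$ error term in repeated games with incomplete information \cite{za}.

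Section \ref{sec:setting} describes the model and states the results. Section \ref{sec:game} relates the control problem to the game. Section \ref{sec:comp} contains two comparison arguments, and Section \ref{sec:example} presents the example. The lemmas are proved in Section \ref{sec:lemmas}. The letter $C$ denotes constants that may change from line to line and do not depend on $n$, $\eps$ or the state.

\section{Problem setting and the main results}\label{sec:setting}

\head{The queueing network control problem.}
There are $J$ customer classes. The index $0$ stands for the outside, and $e_0=0$. There are finitely many activities $a$, each with an origin $o(a)\in\{0,\ldots,J\}$. An activity is an \emph{arrival} if $o(a)=0$ and a \emph{service} otherwise. Under full effort it moves a customer from $o(a)$ to $j\in\{0,\ldots,J\}$ at rate $r_{aj}(x)$, where $x$ is the scaled state. Put
\[
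v_{aj}=e_j-e_{o(a)},\qquad \mu_a=\sum_jr_{aj},\qquad P_{aj}=r_{aj}/\mu_a .
\]
The vector of efforts $u=(u_a)$, $0\le u_a\le1$, is chosen from a nonempty compact set $U$. A set $I\subset\{1,\ldots,J\}$ is called \emph{fed} if for every $u\in U$ there are an arrival $a$ and $j\in I$ with $u_ar_{aj}>0$. The following is assumed throughout.

\begin{condition}\label{cond:net}
\begin{enumerate}
\item Each $r_{aj}:\R^J\to\R_+$ either vanishes identically or has a bounded Lipschitz logarithm, and $\mu_a>0$.
\item Services can be idled: if $u\in U$ and $a$ is a service, then replacing $u_a$ by $0$ gives an element of $U$.
\item The set of all classes is fed.
\end{enumerate}
\end{condition}

Controlled routing corresponds to several activities with a common origin. We call the networks of \cite{ads} \emph{fixed-route networks}. They have constant rates and one arrival, with effort identically $1$, for each class whose arrival rate $\lambda_i$ is positive. Each class has one service with a deterministic destination, and every route leads outside. The classes are partitioned among servers, and the efforts at each server sum to at most one.

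On $\LL^n=n^{-1}\Z_+^J$ the scaled process $X^n$ has the controlled generator
\[
\mathcal L^{n,u}f(x)=n\sum_{a,j}u_ar_{aj}(x)1_{\{x+v_{aj}/n\in\LL^n\}}
\,[f(x+v_{aj}/n)-f(x)].
\]
The points $x+v_{aj}/n\in\LL^n$ are called the neighbors of $x$. For a bounded set $G\subset\R_+^J$ let $G^n=G\cap\LL^n$, $\sigma^n=\inf\{t:X^n(t)\notin G\}$, and
\[
W^n(x)=\inf E_xe^{-nc\sigma^n},\qquad V^n(x)=-n^{-1}\log W^n(x),\qquad x\in\LL^n .
\]
The infimum is over all adapted $U$-valued controls. Note that $V^n=0$ off $G$.

\head{The constrained dynamics.}
Let $M$ be the set of $m=(\bar\mu_a,\bar P_a)_a$, where $\bar\mu_a\ge0$ and $\bar P_a$ is a probability vector on $\{j:r_{aj}>0\}$. Let $l(r)=r\log r-r+1$. Denote by $\bar U$ the measurable maps $[0,\infty)\to U$, and by $\bar M$ the measurable maps $[0,\infty)\to M$ for which each $l(\bar\mu_a)$ is locally integrable. Given $x\in\R^J_+$, $u\in\bar U$ and $m\in\bar M$, the dynamics are
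\begin{equation}\label{eq:dyn}
\dot\phi=v(u,m,\chi)\doteq\sum_{a,j}u_a\chi_{o(a)}\bar\mu_a\bar P_{aj}v_{aj},
\qquad\phi(0)=x .
\end{equation}
Here $\phi$ is absolutely continuous with values in $\R_+^J$, and $\chi_0=1$. For $i\ge1$, the measurable function $\chi_i$ takes values in $[0,1]$ and equals $1$ a.e.\ on $\{\phi_i>0\}$. It is the fraction of the service offered to class $i$ that is used.

\begin{lemma}\label{lem:dyn}
Equation \eqref{eq:dyn} has a solution $(\phi,\chi)$. The path $\phi$ is unique, and $\phi(t)$ is a continuous function of the restriction of $(u,m)$ to $[0,t]$, in the $L^1$ topology.
\end{lemma}

\head{A differential game.}
With $R$ denoting relative entropy, let
\[
\rho(x,u,m,\chi)=\sum_au_a\Big[\mu_a(x)\,l\Big(\frac{\bar\mu_a}{\mu_a(x)}\Big)
+\chi_{o(a)}\bar\mu_aR(\bar P_a\|P_a(x))\Big].
\]
The cost is
\[
\mathcal C(x,u,m)=\int_0^\sigma[c+\rho(\phi,u,m,\chi)]\,dt,\qquad
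\sigma=\inf\{t:\phi(t)\notin G\}.
\]
If $\chi$ is not unique we take the infimum over $\chi$. All our estimates hold for every $\chi$, so this convention is immaterial. A strategy is a measurable nonanticipating map, $\alpha:\bar M\to\bar U$ for the maximizing player and $\beta:\bar U\to\bar M$ for the minimizing player. Set
\[
V^+(x)=\sup_\alpha\inf_m\mathcal C(x,\alpha[m],m),\qquad
V^-(x)=\inf_\beta\sup_u\mathcal C(x,u,\beta[u]).
\]
For a fixed-route network necessarily $\bar P_a=P_a$, and the unused service is the constraining term of the Skorokhod Problem. The game is then that of \cite{ads}.

\head{Main results.}
The condition on the domain says that arrivals can push the state across the exit boundary.

\begin{condition}\label{cond:G}
$G=\{x\in\R_+^J:\min_kg_k(x)>0\}$ is bounded, where the $g_k$ are finitely many Lipschitz functions. For each $k$ there is a fed set $I_k$ such that $g_k(x+te_j)\le g_k(x)-t$ for all $x\in\R^J_+$, $j\in I_k$ and $t\ge0$.
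\end{condition}

The domains $\bigcap_{i:\lambda_i>0}\{x_i<\varphi_i(x_j,j\ne i)\}$ of \cite[Condition 1.2]{ads} are of this form. The other domains considered there are the rectangles
\begin{equation}\label{eq:rect}
G=\{x\in\R_+^J:\ x_i<z_i\text{ if }\lambda_i>0,\quad x_i\le z_i\text{ if }\lambda_i=0\},
\qquad z_i>0 .
\end{equation}

\begin{theorem}\label{th:main}
Assume that either (a) Condition \ref{cond:G} holds, or (b) the network has fixed routes and $G$ is given by \eqref{eq:rect}. Then $V^+=V^-\doteq V$ on $G$, and
\[
|V^n(x)-V(y)|\le C\,(n^{-1/2}+|x-y|),\qquad n\ge1,\ x\in G^n,\ y\in G .
\]
\end{theorem}

\begin{theorem}\label{th:sharp}
For every $c>0$ there is a fixed-route network with two servers, in which only class $1$ has arrivals and every customer leaves after one service, and there is a bounded domain $G=\{x\in\R_+^J:x_1<\varphi(x_2,\ldots,x_J)\}$ with $\varphi$ Lipschitz, such that
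\[
\limsup_{n\to\infty}\ \sqrt n\,\max_{x\in G^n}\,[V^n(x)-V(x)]>0 .
\]
\end{theorem}

Convergence itself needs no regularity of the boundary, apart from exceptional levels.

\begin{theorem}\label{th:general}
Let $g:\R_+^J\to\R$ be continuous with $\{g>0\}$ bounded, and let a subscript $b$ refer to the domain $G_b=\{g>b\}$. Fix $y\in\R^J_+$. Then for all but countably many $b>0$,
\[
V_b^+(y)=V_b^-(y)=\lim_nV^n_b(x_n)\qquad\text{whenever }\LL^n\ni x_n\to y.
\]
\end{theorem}

\noindent{\bf Remark.}
In Theorem \ref{th:sharp} the number $J$ is a large absolute constant, and $\varphi$ changes sign. Condition 1.2 of \cite{ads} asks that the $\varphi_i$ be positive everywhere. Taken literally, together with boundedness of $G$, this forces every class to have arrivals. Theorem \ref{th:main} covers that case, but the example does not belong to it. We do not determine the best exponent when all classes have arrivals, or for special shapes such as rectangles.

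\section{The control problem and the game}\label{sec:game}

Let $U(x)$ be the set of $u\in U$ that give no effort to the services whose origin is empty at $x$. The function $W^n$ is the value of a discounted control problem on a finite state space. By Condition \ref{cond:net}.2, its dynamic programming equation can be written as
\begin{equation}\label{eq:dpe}
\min_{u\in U(x)}\sum_{a,j}u_ar_{aj}(x)\,[W^n(x+v_{aj}/n)-W^n(x)]=cW^n(x),\qquad x\in G^n .
\end{equation}
Fix a minimizer $u^n(x)$. We first record a bound near the exit boundary.

\begin{lemma}\label{lem:apriori}
Suppose $G\subset\{g>0\}$, where $g(x+te_j)\le g(x)-t$ for all $x$, all $t\ge0$ and all $j$ in a fed set. Then $V^n(x)\le C(g(x)^++n^{-1})$. Moreover, there is a constant control $m_0$ under which the cost from $x$ is at most $Cg(x)^+$, for all $u$ and $\chi$.
\end{lemma}

Taking $g(x)=C-\sum_ix_i$ shows that $V^n$ and $V^\pm$ are uniformly bounded for any bounded $G$.

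We now introduce the penalty function. For $z\in\R^J$ put $z_0=-\sum_{i=1}^Jz_i$ and
\[
\xi(z)=\frac12\sum_{i=0}^J(z_i^+)^2 .
\]
It is homogeneous of degree two and has a Lipschitz gradient. Since $\sum_{i=0}^Jz_i^+=\frac12\sum_{i=0}^J|z_i|$, we have $C^{-1}|z|^2\le\xi(z)\le C|z|^2$. Also $D\xi(z)\cdot(e_j-e_i)=z_j^+-z_i^+$ for $0\le i,j\le J$, and therefore
\begin{equation}\label{eq:sign}
z_i\le0\quad\Longrightarrow\quad D\xi(z)\cdot(e_j-e_i)\ge0\quad\text{for all }j\in\{0,\ldots,J\}.
\end{equation}
Let
\[
\Lambda(x,u,\theta)=\sum_{a,j}u_ar_{aj}(x)(e^{\theta\cdot v_{aj}}-1).
\]

\begin{lemma}\label{lem:touch}
Let $x\in G^n$ and $\eps\ge1/n$.
\begin{enumerate}
\item Let $y\in\R^J$, and suppose $V^n-\xi(y-\cdot)/\eps$ is at least as large at $x$ as at its neighbors. Then, with $\theta=D\xi(y-x)/\eps$,
\[
\Lambda(y,u^n(x),\theta)\le c+C\big(|x-y|+(n\eps)^{-1}\big).
\]
\item Let $y\in\R_+^J$, and suppose $V^n+\xi(\cdot-y)/\eps$ is at most as large at $x$ as at its neighbors. Then, with $\theta=D\xi(x-y)/\eps$,
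\[
\Lambda(y,u,\theta)\ge c-C\big(|x-y|+(n\eps)^{-1}\big)\qquad\text{for all }u\in U.
\]
\end{enumerate}
\end{lemma}

A \emph{sampled rule} with step $\delta$ holds a player's action constant on each interval $[t_k,t_{k+1})$, $t_k=k\delta$. The action is a Borel function of $\phi(t_0),\ldots,\phi(t_k)$. By Lemma \ref{lem:dyn}, such a rule defines a strategy. It can also be played against any strategy of the opponent, by constructing the two controls one interval at a time. Hence a bound on the cost that a sampled rule guarantees against all controls of the opponent is a bound on both $V^+$ and $V^-$.

Write $I(t)=\int_0^t(c+\rho)\,ds$ for the cost accumulated by time $t$, without stopping at $\sigma$.

\begin{proposition}\label{prop:rules}
Let $G$ be bounded. There is $c_1\ge1$ with the following property. Suppose that $\kappa\doteq c_1(\eps+(n\eps)^{-1})\le1$, $x\in\LL^n$, and $\phi(0)=y$ with $|x-y|\le\eps$.
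\begin{enumerate}
\item The maximizing player has a sampled rule such that for every $m$, $\chi$ and $t\ge0$ there is $x'\in\LL^n$ with
\[
I(t)+\Big[V^n(x')-\frac{|x'-\phi(t)|^2}{c_1\eps}\Big]^+\ge V^n(x)-\kappa .
\]
\item The minimizing player has a sampled rule which, for every $u$ and $\chi$, halts at a sampling time $t$ and produces $x'\in\LL^n\setminus G$ with
\[
I(t)+\frac{|x'-\phi(t)|^2}{c_1\eps}\le V^n(x)+\kappa .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a given state and $\theta\in\R^J$ let $\Delta_a=\log\sum_jP_{aj}e^{\theta\cdot v_{aj}}$, so that $\Lambda=\sum_au_a\mu_a(e^{\Delta_a}-1)$. By the variational formula for relative entropy,
\begin{equation}\label{eq:var}
\rho-\theta\cdot v(u,m,\chi)\ge\sum_au_a\big[\mu_al(\bar\mu_a/\mu_a)-\chi_{o(a)}\bar\mu_a\Delta_a\big],
\end{equation}
with equality if $\bar P_{aj}=P_{aj}e^{\theta\cdot v_{aj}-\Delta_a}$. When $\chi_{o(a)}=1$, the minimum of the bracket over $\bar\mu_a$ is $\mu_a(1-e^{\Delta_a})$, attained at $\bar\mu_a=\mu_ae^{\Delta_a}$.

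Let $b_0=\sup_{n,x}V^n(x)$, $T=(b_0+2)/c$ and $\eps_s=\eps e^s$. Young's inequality bounds the error terms of Lemma \ref{lem:touch} as follows: for $s\le T$ and $z\in\R^J$,
\begin{equation}\label{eq:young}
C\big(|z|+(n\eps_s)^{-1}\big)\le\xi(z)/\eps_s+\kappa_0,
\end{equation}
where $\kappa_0$ is a constant multiple of $\eps+(n\eps)^{-1}$. The step $\delta$ will divide $T$ and be small, depending on $n$, $\eps$ and $y$. Ties below are broken by a fixed enumeration of $\LL^n$.

\smallskip\noindent\emph{Part 1.} Let
\[
F(s,z)=\max_{x'\in\LL^n}\,[V^n(x')-\xi(z-x')/\eps_s],
\]
and let $x_k$ attain the maximum at $(t_k,\phi(t_k))$. On $[t_k,t_{k+1})$ the rule uses $u^n(x_k)$ if $x_k\in G$, and a fixed action otherwise.

If $I(t)>b_0$ there is nothing to prove. Assume then that $I(t)\le b_0$, so that $t<T$. Since $l$ is superlinear, $\phi$ has a modulus of continuity on $[0,t]$ that does not depend on the controls or on $\delta$. In particular $\phi$ stays in a fixed compact set, and the $x_k$ stay in a fixed finite set.

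Suppose $x_k\in G$. For $s\in[t_k,t_{k+1}\wedge t]$ put
\[
f(s)=V^n(x_k)-\xi(\phi(s)-x_k)/\eps_s,\qquad\theta(s)=D\xi(\phi(s)-x_k)/\eps_s .
\]
For a.e.\ $s$, if $\chi_i(s)<1$ then $\phi_i(s)=0$. In that case \eqref{eq:sign} gives $\Delta_a\ge0$ for every $a$ with origin $i$. Thus \eqref{eq:var} remains true with $\chi$ replaced by $1$ on its right side, and
\[
\dot f+c+\rho\ \ge\ \xi(\phi(s)-x_k)/\eps_s+c-\Lambda(\phi(s),u^n(x_k),\theta(s)).
\]
At $s=t_k$ the right side is at least $-\kappa_0$, by Lemma \ref{lem:touch}.1 and \eqref{eq:young}. By uniform continuity it is at least $-2\kappa_0$ on the whole interval if $\delta$ is small.

Let $t'$ be the minimum of $t$ and the first $t_k$ with $x_k\notin G$. We have $f(s)\le F(s,\phi(s))$, with equality at $t_k$. Summing over the intervals gives
\[
I(t')+F(t',\phi(t'))\ge F(0,y)-2\kappa_0T\ge V^n(x)-C\eps-2\kappa_0T .
\]
If $t'<t$ then $F(t',\phi(t'))\le0$. In either case part 1 follows for $c_1$ large.

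\smallskip\noindent\emph{Part 2.} Now let
\[
F(s,z)=\min_{x'\in\LL^n}\,[V^n(x')+\xi(x'-z)/\eps_s]\ge0,
\]
and let $x_k$ attain the minimum at $(t_k,z)$, where $z=\phi(t_k)$. If $x_k\notin G$, the rule halts with $x'=x_k$. Otherwise let $\theta=D\xi(x_k-z)/\eps_{t_k}$. With the rates evaluated at $z$, the rule uses the $\bar P_a$ that give equality in \eqref{eq:var}, and
\[
\bar\mu_a=\mu_ae^{\Delta_a}\ \text{ for arrivals},\qquad
\bar\mu_a=\mu_ae^{\Delta_a\wedge0}\ \text{ for services}.
\]
For any value of $\chi$, the bracket in \eqref{eq:var} is then nonpositive for a service with $\Delta_a\ge0$. For every other activity it is at most $\mu_a(1-e^{\Delta_a})$. Given $u\in U$, let $u'\in U$ be obtained by idling the services with $\Delta_a\ge0$. Lemma \ref{lem:touch}.2 and \eqref{eq:young} yield
\[
c+\rho(z,u,m,\chi)-\theta\cdot v(u,m,\chi)\le c-\Lambda(z,u',\theta)
\le\xi(x_k-z)/\eps_{t_k}+\kappa_0 .
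\]
Since $\xi(x_k-z)/\eps_{t_k}\le b_0+C$, the vectors $\theta$ and the rates used before $T$ are bounded independently of $\delta$. By uniform continuity, for small $\delta$ the function $f(s)=V^n(x_k)+\xi(x_k-\phi(s))/\eps_s$ satisfies $\dot f+c+\rho\le2\kappa_0$ a.e.\ on $[t_k,t_{k+1}]$. It majorizes $F(s,\phi(s))$, with equality at $t_k$. Therefore
\[
I(t_k)+F(t_k,\phi(t_k))\le F(0,y)+2\kappa_0T\le V^n(x)+\kappa
\]
for all $t_k\le T$ up to and including the halting time. Because $I(T)\ge b_0+2$, the rule halts before $T$. This proves part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Take $\eps=n^{-1/2}+|x-y|$, so that $\kappa\le2c_1\eps$. We claim that
\begin{equation}\label{eq:both}
|V^n(x)-V^\pm(y)|\le C\eps .
\end{equation}
By boundedness we may assume $\kappa\le1$.

Apply Proposition \ref{prop:rules}.1 at $t=\sigma$; if $\sigma=\infty$ the cost is infinite. Some $g_k$ is nonpositive at $\phi(\sigma)$, so Lemma \ref{lem:apriori} gives $V^n(x')\le C(|x'-\phi(\sigma)|+n^{-1})$. The positive part in the proposition is therefore at most $C\eps$. Hence $V^\pm(y)\ge V^n(x)-C\eps$.

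For the other inequality, the minimizing player follows Proposition \ref{prop:rules}.2. On halting, it chooses $k$ with $g_k(x')\le0$ and switches to the corresponding control $m_0$ of Lemma \ref{lem:apriori}. The remaining cost is at most
\[
C|x'-\phi(t)|\le\frac{|x'-\phi(t)|^2}{c_1\eps}+C\eps .
\]
This proves \eqref{eq:both}. Taking $x=x_n\to y$ shows that $V^+(y)=V^-(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $0<b'<b<b''$. By compactness, $G_b$ is at a positive distance from $\R_+^J\setminus G_{b'}$, and $G_{b''}$ is at a positive distance from $\R_+^J\setminus G_b$. Apply Proposition \ref{prop:rules} to $G_b$, with $\eps$ small and fixed and $n$ large. In part 1 the positive part vanishes when $\phi(t)\notin G_{b'}$. In part 2 we have $|x'-\phi(t)|^2\le C\eps$, so $\phi(t)\notin G_{b''}$. Letting $n\to\infty$ and then $\eps\to0$ gives, for either sign,
\[
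V^\pm_{b''}(y)\le\liminf_nV^n_b(x_n)\le\limsup_nV^n_b(x_n)\le V^\pm_{b'}(y).
\]
The two functions $b\mapsto V_b^\pm(y)$ are monotone. The result holds at their common points of continuity.
\end{proof}

\section{Two comparison arguments}\label{sec:comp}

In this section the rates are constant, and $h(\theta)=\min_{u\in U}\Lambda(u,\theta)$. Since $\Lambda(u,\cdot)$ is convex and vanishes at $0$,
\begin{equation}\label{eq:scale}
h(\theta/\nu)\le h(\theta)/\nu,\qquad\nu\ge1 .
\end{equation}

\begin{definition}
A Lipschitz function $f:\R^J\to\R$ is a supersolution if $h(-D\vartheta(y))\ge c$ whenever $\vartheta\in C^1$ and $f-\vartheta$ has a local minimum at $y\in\R^J$.
\end{definition}

This is the usual viscosity notion, which is preserved under locally uniform limits \cite[Section II.2]{bc}. The next result will bound the value in the example.

\begin{proposition}\label{prop:comp}
Let Condition \ref{cond:G} hold. If $f$ is a supersolution and $f\ge0$ on $G$, then $V\le f$ on $G$.
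\end{proposition}

\begin{proof}
Let $\eps=n^{-1/2}$ and $\nu=1+K\eps$. Here $K$ is a large constant, and $n$ is so large that $\nu\le2$. Maximize
\[
V^n(x)-\nu f(y)-\xi(y-x)/\eps
\]
over $y\in\R^J$ and over the points $x$ of $G^n$ and their neighbors. At a maximum $|x-y|\le C\eps$, with $C$ independent of $K$, because $f$ is Lipschitz. Let $\theta=D\xi(y-x)/\eps$. If $x\in G$, then the supersolution property, \eqref{eq:scale} and Lemma \ref{lem:touch}.1 give
\[
c\le h(\theta/\nu)\le(c+C\eps)/\nu,
\]
which is false for large $K$. Thus $V^n(x)=0$. Since $f(y)\ge-C\eps$, the maximum is at most $C\eps$. Hence $V^n\le\nu f+C\eps$ on $G^n$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
We use two results of \cite{ads} for this setting. By their Lemma 2, $V^n$ is Lipschitz on $\LL^n\cap\bar G$, uniformly in $n$. By their Theorem 2, $V^+=V^-=V$, and $V^n(x_n)\to V(x)$ whenever $G^n\ni x_n\to x\in G$. In particular $V$ is Lipschitz on $G$. By Lemma \ref{lem:apriori} with $g=z_i-x_i$, the uniform Lipschitz bound extends to
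\[
D^n=\{x\in\LL^n:x_j\le z_j\text{ whenever }\lambda_j=0\}.
\]

Let $n,n'\ge N$, $\eps=N^{-1/2}$ and $\nu=1+K\eps\le2$. We claim that, for $K$ large,
\[
\Phi(x,y)\doteq V^n(x)-\nu^2V^{n'}(y)-\xi(\nu y-x)/\eps\le C_K\eps\qquad\text{on }D^n\times D^{n'}.
\]
Only the constants written $C_K$ depend on $K$. If $\sup\Phi>0$, it is attained at some $(x,y)$ with $x\in G^n$. Compare $y$ with the point of $D^{n'}$ obtained by rounding $x/\nu$ down. The Lipschitz bound gives $|\nu y-x|\le C\eps$. So $\theta=D\xi(\nu y-x)/\eps$ is bounded, and $|x-y|\le C_K\eps$.

If $y\notin G$, then $y_i\ge z_i$ for some $i$ with $\lambda_i>0$, and Lemma \ref{lem:apriori} gives $\Phi\le V^n(x)\le C_K\eps$. Suppose next that the hypothesis of Lemma \ref{lem:touch}.1, with $\nu y$ in place of $y$, fails at a neighbor of $x$. That neighbor lies outside $D^n$, where $V^n=0$, so $\Phi\le V^n(x)\le C/n$.

In the remaining case $y\in G$ and $h(\theta)\le c+C\eps$. For large $K$ we have $y_j\le(z_j+C\eps)/\nu\le z_j-1/N$ whenever $\lambda_j=0$. Hence all neighbors of $y$ lie in $D^{n'}$. By homogeneity, $y$ minimizes $V^{n'}+\xi(\cdot-x/\nu)/\eps$ over $D^{n'}$. Lemma \ref{lem:touch}.2 and \eqref{eq:scale} now give
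\[
c-C\eps\le h(\theta/\nu)\le(c+C\eps)/\nu,
\]
which is false for large $K$. This proves the claim.

Fix $K$. By symmetry in $n$ and $n'$, for all large $N$ we obtain $|V^n(x)-V^{n'}(y)|\le CN^{-1/2}$ whenever $x\in G^n$, $y\in G^{n'}$ and $|x-y|\le N^{-1/2}$. Take $N=n$, and let $n'\to\infty$ with $y\to x$. This gives $|V^n(x)-V(x)|\le Cn^{-1/2}$, and the Lipschitz property of $V$ completes the proof.
\end{proof}

\section{A two-server example}\label{sec:example}

We first treat a coin tossing problem, and then realize it in a network. In this section, Lipschitz constants of functions of $(t,y,z)$ refer to the sup norm $\|\cdot\|$, and $\omega=1/100$.

\head{A coin tossing problem.}
The state is $\Xi=(t,y,z)\in\R\times\R^d\times\R$. At each step the player either stops or chooses $v\in\{-1,0,1\}^d$. In the latter case a fair coin is tossed, and the state moves by $n^{-1}(1,v,\pm1)$. The player wishes to minimize $Ee^{-n\psi(\Xi^*)}$, where $\Xi^*$ is the final state.

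Let $L(q)=\sup_p[pq-\log\cosh p]$. Then $L(0)=L'(0)=0$, $1\le L''\le4/3$ on $[-\frac12,\frac12]$, and $L=\infty$ outside $[-1,1]$. Call a function \emph{elementary} if it has one of the following forms:
\begin{enumerate}
\item[(i)] $A(t)+\omega|z-B(t)|$, where $A,B$ are Lipschitz and $-\omega\le\dot A\le-L(\dot B)$ a.e.;
\item[(ii)] $P(t,y)-\omega z$, where $P$ is Lipschitz with constant $\log\cosh\omega$.
\end{enumerate}
Elementary functions are $3\omega$-Lipschitz. Part 1 of the next result will imply that nothing is gained by playing in the limit game. Part 2 says that a gain of order $n^{-1/2}$ is available for finite $n$.

\begin{proposition}\label{prop:coin}
There are $d$, $c_2>0$ and a $3\omega$-Lipschitz function $\psi$ with $\psi(0)=0$ that have the following properties.
\begin{enumerate}
\item For every point there is an elementary function that equals $\psi$ at that point and majorizes $\psi$ near it.
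\item For all large $n$ of the form $4^i$, starting from $\Xi_n=(0,n^{-1/2}e_1,0)$, the player can stop within $n/4$ steps so that
\[
Ee^{-n\psi(\Xi^*)}\le e^{-n\psi(\Xi_n)-c_2\sqrt n}.
\]
\end{enumerate}
\end{proposition}

The idea is to let the player steer a target $B(t)$ away from $z$, at the price $L(\dot B)$. The reward may depend only on the current state, so the target and the accumulated price have to be stored in the slowly moving coordinate $y$.

\begin{proof}
\emph{Step 1: Paths.} Let $\omega_1=\omega^2/100$ and $\bar q=\omega/400$. Let $\gamma\in(0,1)$ be an absolute constant, to be fixed in Step 4. For each sufficiently small $\tau=2^{-i}$ put
\[
n=\tau^{-2},\qquad\eta=\gamma\sqrt\tau\le\bar q/2,\qquad w=w_\tau=\tau/5 .
\]
Note that $n\tau\eta^2=\gamma^2$. The interval $[k\tau,(k+1)\tau]$ is called period $k$.

A \emph{path} is an integer sequence $\pi=(j_k)_{k\in\Z}$ such that $|j_{k+1}-j_k|\le1$, $\eta|j_k|\le\bar q$, and $j_k=0$ unless $0<k<1/\tau$. There are finitely many paths. Let $\hat L(j)=\lceil L(\eta j)/\eta^2\rceil$. Define $A_\pi$ and $B_\pi$ by $A_\pi(0)=B_\pi(0)=0$ and
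\[
\dot B_\pi=\eta j_k,\qquad\dot A_\pi=-\eta^2\hat L(j_k)\qquad\text{in period }k .
\]
Then
\begin{equation}\label{eq:AB}
-\eta^2\le\dot A_\pi+L(\dot B_\pi)\le0,\qquad
|\dot A_\pi|+\omega|\dot B_\pi|\le2\bar q^2+\omega\bar q\le\omega_1 .
\end{equation}
On period $k$, both functions are determined by the integer triple
\[
\mathsf v_k=\Big(j_k,\ \sum_{i<k}j_i,\ \sum_{i<k}\hat L(j_i)\Big).
\]
Let $\Gamma$ be the graph whose vertices are all these triples. Two distinct triples are adjacent if they occur consecutively along some path.

\begin{lemma}\label{lem:embed}
There are an absolute constant $d_0$ and an injective map $\mathsf f$ from the vertices of $\Gamma$ to $\Z^{d_0}$ such that $\mathsf f(0)=0$ and $\|\mathsf f(\mathsf v)-\mathsf f(\mathsf v')\|\le1$ for adjacent $\mathsf v,\mathsf v'$.
\end{lemma}

Take $d=2d_0+2$. For $i=0,1$, let $Y^i_\pi(t)$ equal $\frac\tau2\mathsf f(\mathsf v_k)$ throughout each period $k\equiv i\pmod2$, and interpolate linearly on the other periods. The curve
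\[
Y_\pi(t)=\Big(\tau,\ \frac{A_\pi(t)+\omega B_\pi(t)}{\omega_1},\ Y_\pi^0(t),\ Y^1_\pi(t)\Big)\in\R^d
\]
is $1$-Lipschitz, and $Y_\pi(0)=\tau e_1$. Let
\[
O_\pi=\{(t,y):\|y-Y_\pi(t)\|<w\},\qquad O^\tau=\bigcup_\pi O_\pi .
\]
Suppose $(t,y)\in O_\pi\cap O_{\pi'}$, with $t$ in period $k$. Then $\frac\tau2\|\mathsf f(\mathsf v_k)-\mathsf f(\mathsf v_k')\|<2w<\frac\tau2$, so $\mathsf v_k=\mathsf v'_k$. Consequently
\[
\psi^\tau(t,y,z)=A_\pi(t)+2\omega_1w+\omega|z-B_\pi(t)|,\qquad(t,y)\in O_\pi,
\]
is well defined on $O^\tau\times\R$. By \eqref{eq:AB} it agrees locally with functions of type (i). The sets $O^\tau$ for different $\tau$ are disjoint, since $|y_1-\tau|<\tau/5$ on $O^\tau$.

\smallskip\noindent\emph{Step 2: The reward.} Let $\mathrm d_\tau(t,y)=\min_\pi\|y-Y_\pi(t)\|$, which is $2$-Lipschitz, and put
\[
\psi^0(t,y,z)=\omega_1y_2+7\omega_1\sum_\tau(w_\tau-\mathrm d_\tau(t,y))^+-\omega z .
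\]
At most one term of the sum is nonzero at any point. Since $15\omega_1\le\log\cosh\omega$, the function $\psi^0$ is of type (ii). Define $\psi=\psi^0\wedge\psi^\tau$ on each $O^\tau\times\R$, and $\psi=\psi^0$ elsewhere. Then $\psi(0)=0$. Part 1 holds, because $\psi\le\psi^0$ everywhere and the sets $O_\pi$ are open.

For $(t,y)\in O_\pi$,
\[
\psi^0-\psi^\tau=\omega_1\,(y-Y_\pi(t))_2+7\omega_1(w-\mathrm d_\tau)-2\omega_1w-2\omega(z-B_\pi(t))^+ .
\]
This is nonpositive where $\mathrm d_\tau\ge6w/7$. So the function obtained by modifying $\psi^0$ on a single $O^\tau\times\R$ equals $\psi^0$ near the boundary of that set. It is therefore locally, and hence globally, $3\omega$-Lipschitz. The same is true of $\psi$, which is the infimum of these functions. With $\delta=\omega_1w/(4\omega)$, the last display also shows that
\begin{equation}\label{eq:core}
\psi=\psi^\tau\qquad\text{if }\|y-Y_\pi(t)\|\le w/2\ \text{ and }\ |z-B_\pi(t)|\le2\delta .
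\end{equation}

\smallskip\noindent\emph{Step 3: The policy.} The player builds a path $\pi$ as the coins are tossed. Write
\[
Z(t)=z(t)-B_\pi(t),\qquad p_k=L'(\eta j_k),\qquad R_k=Z(k\tau)+\tau p_k .
\]
At time $k\tau$ the player sets $j_{k+1}=j_k-1$ if $R_k\ge0$, and $j_{k+1}=j_k+1$ otherwise. This is done for $k<K^*$, where $K^*$ is the first $k$ such that $\eta|j_k|\ge\bar q/2$ or $k\tau=1/4$. The resulting finite sequence extends to a path.

On period $k$ the curve $Y_\pi$ depends only on $j_0,\ldots,j_{k+1}$. Since it is $1$-Lipschitz, the player can keep $y(t)$ equal to $Y_\pi(t)$ rounded down to $n^{-1}\Z^d$ at all step times. Let $t^*$ be the minimum of $K^*\tau$ and the first step time with $|Z|\ge\delta$. The player stops at $t^*$, but for the analysis we let the process run until $K^*\tau$. One step changes $Z$ by at most $2/n$. Hence, for large $n$, \eqref{eq:core} gives
\[
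\psi(\Xi^*)-\psi(\Xi_n)=A_\pi(t^*)+\omega|Z(t^*)| .
\]

\smallskip\noindent\emph{Step 4: The gain.} Let $Q$ be the law under which, given the past at time $k\tau$, the coins of period $k<K^*$ are independent with mean $\eta j_k$. A coin $\varsigma=\pm1$ in that period contributes
\[
p_k\varsigma-\log\cosh p_k=p_k(\varsigma-\eta j_k)+L(\eta j_k)
\]
to the logarithm of the density of $Q$. Let $K=\lfloor t^*/\tau\rfloor$ and $\Delta p_k=p_{k+1}-p_k$. A change of measure and a summation by parts give $Ee^{-n[\psi(\Xi^*)-\psi(\Xi_n)]}=E_Qe^{-H}$, where
\[
\frac Hn=\omega|Z(t^*)|+p_KZ(t^*)-\sum_{k<K}\Delta p_k\,Z((k+1)\tau)
+\int_0^{t^*}[\dot A_\pi+L(\dot B_\pi)]\,dt .
\]
Here and below the sums start at $0$. Put $N_k=\tau^{-3/2}[Z((k+1)\tau)-Z(k\tau)]$, so that
\[
Z((k+1)\tau)=R_k-\tau p_k+\tau^{3/2}N_k .
\]
We have $|p_K|\le\omega/2$ and $\eta\le|\Delta p_k|\le2\eta$. The policy ensures that $-\Delta p_kR_k\ge\eta|R_k|$. Also,
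\[
\sum_{k<K}p_k\Delta p_k=\tfrac12p_K^2-\tfrac12\sum_{k<K}(\Delta p_k)^2\ge\tfrac12p_K^2-2\eta^2K .
\]
Together with \eqref{eq:AB}, these facts yield
\[
H\ge\frac{n\omega}2|Z(t^*)|+\frac{\sqrt n}2p_K^2
+\gamma\sum_{k<K}\Big[\tau^{-3/2}|R_k|-\frac{\Delta p_k}\eta N_k\Big]-3\gamma^2K-\gamma^2 .
\]
Let $\Theta_k=(\tau^{-3/2}|R_{k+1}|)\wedge1-\eta^{-1}\Delta p_kN_k$. Shifting the index in the first term of the sum, we obtain
\begin{equation}\label{eq:H}
H\ge\Big\{\frac{n\omega}2|Z(t^*)|+\frac{\sqrt n}2p_K^2+\gamma^2K\Big\}
+\sum_{k<K}(\gamma\Theta_k-4\gamma^2)-2 .
\end{equation}
At $t^*$ one of $|Z(t^*)|\ge\delta$, $|p_K|\ge\bar q/2$ and $K=\sqrt n/4$ holds. Since $\delta$ is a constant multiple of $n^{-1/2}$, the braces are at least $c_3\sqrt n$ for some $c_3>0$.

Condition on the past at time $k\tau$, on the event $k<K^*$. Then $\Delta p_k$ is known, and $\tau^{-3/2}R_{k+1}=N_k+r$ with $r$ known. Under $Q$, the variable $N_k$ is a centered and normalized sum of $\sqrt n$ independent signs. Its variance is at least $3/4$, and $E_Qe^{sN_k}\le e^{s^2/2}$ by Hoeffding's lemma. If $N'_k$ is an independent copy, the Paley--Zygmund inequality gives
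\[
E_Q\Theta_k=E_Q[|N_k+r|\wedge1]\ge\tfrac12E_Q[|N_k-N_k'|\wedge1]\ge c_4,
\]
where $c_4>0$ is absolute. Since $|\Theta_k|\le1+2|N_k|$, it follows that
\[
E_Qe^{-\gamma\Theta_k}\le1-c_4\gamma+C\gamma^2
\]
with an absolute constant $C$. We fix $\gamma$ so small that the right side is at most $e^{-4\gamma^2}$.

Then $\mathcal M_k=\exp\sum_{i<k\wedge K^*}(4\gamma^2-\gamma\Theta_i)$ is a $Q$-supermartingale. Although $K$ need not be a stopping time for it,
\[
E_Q\mathcal M_K\le\sum_{k\le\sqrt n/4}E_Q\mathcal M_k\le\sqrt n .
\]
By \eqref{eq:H}, $E_Qe^{-H}\le e^2\sqrt n\,e^{-c_3\sqrt n}$. This proves part 2, with $c_2=c_3/2$.
\end{proof}

\head{The network.}
The coin will be the race between two servers, labeled $\varsigma=\pm1$. Server $\varsigma$ has a \emph{working} class $(v,\varsigma)$ for each $v\in\{-1,0,1\}^d$, and two \emph{reserve} classes $[\iota,\varsigma]$, $\iota=\pm1$. These classes have service rate $\mu=e^{1/2}/2$ and no arrivals. The remaining class, class $1$, has arrival rate $\lambda=e^{-2}$ and is served by server $+1$ at rate $\mu/10$. All customers leave after service. We take
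\[
c=2-\lambda-2\mu=0.2159\ldots
\]
Any other $c>0$ is obtained by a change of time unit, which does not affect $V^n$.

For a state $x$ write $\bar x_i=10-x_i$, and put
\[
\Xi(x)=(t,y,z)=\sum_{v,\varsigma}\bar x_{(v,\varsigma)}\,(1,v,\varsigma),\qquad
\bar x^\iota=\bar x_{[\iota,1]}+\bar x_{[\iota,-1]} .
\]
With $a_\iota=\frac12-\log(2-e^{\iota/4})$, define
\begin{gather*}
\ell_\iota(x)=1-\Big(2+\frac\iota4\Big)x_1+\Big(\frac12+\frac\iota4\Big)t
+a_\iota\bar x^\iota-\bar x^{-\iota},\qquad\iota=\pm1,\\
g_1(x)=\ell_1(x)\vee\ell_{-1}(x)+\psi(\Xi(x)),\qquad g_2(x)=b_1-\sum_ix_i .
\end{gather*}
Let $G=\{x\in\R^J_+:g_1\wedge g_2>0\}$. Both functions are Lipschitz and decrease in $x_1$ at rate at least one. So Condition \ref{cond:G} holds, and $G$ has the form required in Theorem \ref{th:sharp}.

The queues other than the first never increase. We take $b_1$ so large that, when $x_1$ starts at $0$ and the other coordinates start in $[0,11]$, exit can occur only through $g_1\le0$.

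\begin{proof}[Proof of Theorem \ref{th:sharp}]
\emph{Upper bound on $V$.} We show that $g_1$ is a supersolution, so that $V\le g_1$ by Proposition \ref{prop:comp}. By Proposition \ref{prop:coin}.1, it suffices to do so with $\psi$ replaced by an elementary function. The constraints in (i) and (ii) are convex, and hence preserved by mollification. By stability of supersolutions we may therefore assume that $A,B,P$ are smooth.

The function in question is then a maximum of finitely many smooth functions. The gradient of a test function touching it from below is a convex combination of their gradients. Thus the negative $\theta$ of this gradient has the form
\[
\theta_1=2+\zeta,\qquad
\theta_{(v,\varsigma)}=\tfrac12+\zeta+p\cdot(1,v,\varsigma),\qquad
\theta_{[\iota,\varsigma]}=a_\iota(\zeta).
\]
Here $|\zeta|\le\frac14$, and $a_\iota(\cdot)$ is the affine function with values $a_\iota$ at $\iota/4$ and $-1$ at $-\iota/4$. The vector $p=(p_t,p_y,p_z)$ satisfies
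\begin{equation}\label{eq:p}
\|p\|_1\le3\omega,\qquad p_t+\|p_y\|_1\le\log\cosh p_z .
\end{equation}
Indeed, for type (i) we have $p=(\dot A-p_z\dot B,0,p_z)$ with $|p_z|\le\omega$, and $-L(\dot B)-p_z\dot B\le\log\cosh p_z$. For type (ii), \eqref{eq:p} is immediate.

The minimum defining $h(\theta)$ is attained with each server either idle or devoted to one class. Idling or serving class $1$ contributes at least $-\mu/10$ to $\Lambda$. A working class contributes at most $\mu(e^{-1/4+3\omega}-1)<-\mu/10$. So we need only consider the servers working on classes $i,i'\ne1$, in which case
\[
\Lambda-c=\tfrac12(F_i+F_{i'}),\qquad F_i=e^\zeta+e^{1/2-\theta_i}-2 .
\]

For a reserve class $i=[\iota,\varsigma]$, the function $F_i$ is convex in $\zeta$ and vanishes at $\iota/4$. Its derivative there is $e^{\iota/4}-2\iota(a_\iota+1)(2-e^{\iota/4})$. This is less than $-1$ for $\iota=1$ and greater than $1$ for $\iota=-1$. Hence $F_i\ge|\zeta-\iota/4|$. For a working class, $F_i\ge2\cosh\zeta-2-3\omega e^{1/4}\ge\zeta^2-4\omega$.

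It follows that $F_i+F_{i'}\ge0$ for two reserve classes. For one class of each kind,
\[
F_i+F_{i'}\ge|\zeta-\iota/4|+\zeta^2-4\omega\ge\tfrac1{16}-4\omega>0 .
\]
For two working classes, \eqref{eq:p} gives
\[
\tfrac12(F_i+F_{i'})\ge e^\zeta+e^{-\zeta}e^{-p_t-\|p_y\|_1}\cosh p_z-2\ge0 .
\]
Therefore $h(\theta)\ge c$, as required.

\smallskip\noindent\emph{Lower bound on $V^n$.} Let $n=4^i$ be large. Define $x_n\in G^n$ by $x_1=0$, $\bar x_{(e_1,1)}=n^{-1/2}$, $\bar x_{(0,1)}=-n^{-1/2}$, and $\bar x_j=0$ for the remaining classes. Then $\Xi(x_n)=\Xi_n$ and $g_1(x_n)=1+\psi(\Xi_n)\to1$.

The control has two phases. In the first it follows the policy of Proposition \ref{prop:coin}.2. When that policy chooses $v$, the servers work on $(v,1)$ and $(v,-1)$ until one of them completes a service. The completion times form a Poisson process of rate $2n\mu$. The labels of the completing servers are fair coins, independent of that process and of the arrivals. Thus $\Xi(X^n)$ evolves as in the coin tossing problem. No working queue empties, since there are at most $n/4$ steps.

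Let $S$ be the real time at which the policy stops, disregarding any earlier exit. At $S$ the controller chooses $\iota$ to maximize $\ell_\iota(X^n(S))$, and assigns the servers to $[\iota,1]$ and $[\iota,-1]$. From then on $\Xi(X^n)=\Xi^*$. Let $S'$ be the time at which one of these two queues empties.

Put $\bar\ell=(\ell_1+\ell_{-1})/2$. The formula for $\Lambda-c$, with $p=0$, shows that $\Lambda(u,-D\bar\ell)=c$ in the first phase and $\Lambda(u,-D\ell_\iota)=c$ in the second. Hence
\[
e^{-n[cs+\bar\ell(X^n(s))]}\ \text{ on }[0,S],\qquad
e^{-n[cs+\ell_\iota(X^n(s))]}\ \text{ on }[S,S']
\]
are nonnegative local martingales. On $[0,S]$ we have $\bar\ell=1-2x_1+t/2$, which does not involve the coins. The number of steps is a function of the coins alone. So
\begin{equation}\label{eq:cond}
E\big[e^{-n[cS+\bar\ell(X^n(S))]}\,\big|\,\text{coins}\big]\le e^{-n}.
\end{equation}
We split $Ee^{-nc\sigma^n}$ into three parts.

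On $\{\sigma^n\le S\}$, at the exit time $0\le t\le\frac14$ and $|\psi|\le\frac1{100}$. Thus $\ell_{-1}=1-\frac74x_1+\frac t4\le\frac1{100}$, which implies $\bar\ell\le-\frac1{20}$. By optional stopping, this event contributes at most $e^{-21n/20}$.

On $\{S<\sigma^n\le S'\}$ we have $\ell_\iota(X^n(\sigma^n))+\psi(\Xi^*)\le0$. Use optional stopping from $S$, the inequality $\ell_\iota\ge\bar\ell$ at $S$, and \eqref{eq:cond}. The contribution is at most
\[
E\,e^{-n[cS+\bar\ell(X^n(S))+\psi(\Xi^*)]}\le e^{-n}Ee^{-n\psi(\Xi^*)}
\le e^{-ng_1(x_n)-c_2\sqrt n}.
\]

Finally, each reserve queue initially holds $10n$ customers. The event $\{\sigma^n>S'\}$ therefore contributes at most $2(\mu/(\mu+c))^{10n}\le2e^{-2n}$.

Adding the three bounds, we obtain for all large $n=4^i$
\[
V^n(x_n)\ge g_1(x_n)+\frac{c_2}{2\sqrt n}\ge V(x_n)+\frac{c_2}{2\sqrt n}.\qedhere
\]
\end{proof}

\section{Proofs of lemmas}\label{sec:lemmas}

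\begin{proof}[Proof of Lemma \ref{lem:dyn}]
Replace $\chi_i$ in \eqref{eq:dyn} by $\chi_i^k=1\wedge k(\phi_i^k)^+$. The resulting equation is Lipschitz in the state with locally integrable coefficients, so it has a solution $\phi^k$. This solution stays in $\R_+^J$, and $|\dot\phi^k|\le2\sum_a\bar\mu_a$. Along a subsequence, $\phi^k\to\phi$ locally uniformly and $\chi^k\to\chi$ weak-$*$. The limit satisfies \eqref{eq:dyn}. Where $\phi_i(t)>0$ we have $\chi_i^k(t)=1$ for large $k$, so $\chi_i=1$ a.e.\ there.

Let $F_{ij}=\sum_{o(a)=i}u_a\bar\mu_a\bar P_{aj}$. Consider two solutions $(\phi,\chi)$ and $(\phi',\chi')$, and let $w=\phi-\phi'$. At each time define
\[
S=\{i\ge1:\ w_i>0,\text{ or }w_i=0\text{ and }\chi_i>\chi_i'\}.
\]
For a.e.\ $t$ we have $\chi_i\ge\chi'_i$ on $S$ and $\chi_i\le\chi_i'$ off $S$. Also, $\dot w_i=0$ a.e.\ on $\{w_i=0\}$. Hence, with indices ranging over $\{0,\ldots,J\}$,
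\[
\frac d{dt}\sum_{i\ge1}w_i^+=\sum_{i\in S}\dot w_i
=\sum_{i\notin S,\,j\in S}(\chi_i-\chi_i')F_{ij}
-\sum_{i\in S,\,j\notin S}(\chi_i-\chi_i')F_{ij}\le0 .
\]
By symmetry $w=0$. If $\phi'$ corresponds to other controls, with flows $F'$, the same computation gives the upper bound $2\sum|F_{ij}-F_{ij}'|$. This proves the continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $I$ be the fed set. By compactness of $U$ and Condition \ref{cond:net}.1, the total arrival rate into $I$ is at least some $r_0>0$. The total rate of all activities is at most some $r_1<\infty$. By \eqref{eq:dpe},
\[
(c+r_1)W^n(x)\ge r_0\min_{j\in I}W^n(x+e_j/n),\qquad x\in G^n .
\]
At most $\lceil ng(x)\rceil$ iterations lead out of $G$, where $W^n=1$. This proves the first claim.

For each arrival $a$ with $r_{aj}>0$ for some $j\in I$, let $m_0$ set $\bar\mu_a=1$ and concentrate $\bar P_a$ on one such $j$. Let it set all other $\bar\mu_a$ to zero. Then $\rho$ is bounded. Moreover, $\dot\phi$ is a nonnegative combination of the $e_j$, $j\in I$, with total weight bounded below. So $g(\phi)$ decreases at a rate bounded below, and $\sigma\le Cg(x)^+$.
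\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:touch}]
Let $\Sigma(x,u,\theta)=\sum_{a,j}u_ar_{aj}(x)e^{\theta\cdot v_{aj}}$. Then $\Lambda=\Sigma(x,u,\theta)-\Sigma(x,u,0)$, and $\Sigma(x,u,0)$ is bounded. Put $\varrho=(n\eps)^{-1}+(|x-y|\wedge1)\le2$. By Condition \ref{cond:net}.1, the rates at $x$ and at $y$ differ by a factor of at most $e^{C\varrho}$.

In part 1, the hypothesis and the Lipschitz continuity of $D\xi$ give, at each neighbor of $x$,
\[
W^n(x+v_{aj}/n)/W^n(x)\ge e^{\theta\cdot v_{aj}-C\varrho}.
\]
For $u=u^n(x)$, equation \eqref{eq:dpe} then yields $\Sigma(y,u,\theta)\le e^{C\varrho}[c+\Sigma(y,u,0)]$. Hence $\Lambda(y,u,\theta)\le c+C\varrho$.

In part 2, the same ratio is at most $e^{\theta\cdot v_{aj}+C\varrho}$. For every $u\in U(x)$, equation \eqref{eq:dpe} yields $\Sigma(y,u,\theta)\ge e^{-C\varrho}[c+\Sigma(y,u,0)]$. Hence $\Lambda(y,u,\theta)\ge c-C\varrho$. A general $u\in U$ differs from an element of $U(x)$ only by effort given to services with an origin $i$ such that $x_i=0$. For such $i$ we have $x_i-y_i\le0$. By \eqref{eq:sign}, these services add nonnegative terms to $\Lambda$.
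\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
We use the theorem of Krauthgamer and Lee \cite[Theorem 5.8]{kl}, in the form stated in \cite[Section 1.1]{by}. For every $\varrho$ there is $d_0$ with the following property. If every ball of radius $r\ge1$ in a finite connected graph has at most $(r+1)^\varrho$ vertices, then the vertices can be mapped injectively to $\Z^{d_0}$ so that adjacent vertices go to points at sup distance one.

The graph $\Gamma$ is finite, and it is connected because every path passes through $0$. Crossing an edge changes the first coordinate by at most one. It changes the other two by $\pm(j',\hat L(j'))$, where $j'$ is the first coordinate of an endpoint. Consider a walk of at most $r$ steps from a vertex with first coordinate $j$. Along it $|j'-j|\le r$, and Taylor's formula gives
\[
\big|\hat L(j')-\hat L(j)-\eta^{-1}L'(\eta j)(j'-j)\big|\le r^2+1 .
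\]
So the total change in the second coordinate is $Nj+N'$, for integers $|N|\le r$ and $|N'|\le r^2$. The total change in the third is an integer within $2r^3$ of $N\hat L(j)+\eta^{-1}L'(\eta j)N'$. The ball of radius $r$ therefore has at most
\[
(2r+1)^2(2r^2+1)(4r^3+1)\le(r+1)^{15}
\]
vertices, whatever $\tau$ and $\gamma$ are. The theorem applies with $\varrho=15$, and a translation gives $\mathsf f(0)=0$.
\end{proof}

\end{document}
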